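\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\spex}{{\rm spex}}
\newcommand{\SPEX}{{\rm SPEX}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gs}{G^{\star}}
\newcommand{\dd}{\overline{d}}

\begin{document}
\title{The exact order threshold in the spectral extremal problem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract.}
Let $F$ be a tree of order $\ell$ whose smaller partite set has $q+1\geq 2$ vertices.
Fang, Lin, Shu and Zhang [Electron. J. Combin. 31 (2) (2024) P2.34] proved that, from some order $n_0(F)$ on, every $n$-vertex $F$-free graph of maximum spectral radius contains $K_{q,n-q}$.
Desai, Kaul and Kudarzi obtained $n_0(F)\leq \ell^{O(q)}$.
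We determine the best possible threshold: for large $\ell$, the maximum of $n_0(F)$ over trees of order $\ell$ is exactly $p^3-4p^2+7p-1$, where $p=\lfloor \ell/2\rfloor-1$.
We also express $n_0(F)$ for every individual tree, up to an additive error $O(\ell^2)$, through the Tur\'an numbers of the forests induced by its coverings.
Both results rest on a structure theorem which already holds for $n\geq C(\ell q+\ell^2/q)$, with $C$ an absolute constant: every extremal graph is the join of a graph on at most $q$ vertices with a graph of small maximum degree.

\section{Introduction}

The \emph{spectral radius} $\rho(G)$ of a graph $G$ is the largest eigenvalue of its adjacency matrix $A(G)$.
We write $\spex(n,F)$ for the largest spectral radius of an $n$-vertex graph with no copy of $F$, and $\SPEX(n,F)$ for the set of graphs attaining it.
The systematic study of these objects was started by Nikiforov \cite{Nik}, who solved the problem for paths and conjectured a spectral analogue of the Erd\H{o}s--S\'os conjecture.
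Cioab\u{a}, Desai and Tait \cite{CDT} proved his conjecture and asked about $\spex(n,F)$ for individual trees.
General theorems for families with linear Tur\'an number can be found in \cite{BDT,WKN}.

Throughout, $F$ is a tree of order $\ell$ with partite sets $A$ and $B$, where $|B|\geq|A|=q+1\geq 2$.
Thus $\ell\geq 2q+2$, the graph $K_{q,n-q}$ is $F$-free, and $F\subseteq K_{q+1,\ell}$.
The basic structural result is due to Fang, Lin, Shu and Zhang.

\begin{thm}\label{old}\emph{(\cite{FLSZ})}
If $n$ is large enough in terms of $F$, then $K_{q,n-q}$ is a subgraph of every member of $\SPEX(n,F)$.
\end{thm}

Let $n_0(F)$ be the least integer $N\geq\ell$ such that this conclusion holds for all $n\geq N$.
Let $N(\ell,q)$ be the maximum of $n_0(F)$ over the trees with given $\ell$ and $q$, and put $N(\ell)=\max_q N(\ell,q)$.
No bound on $n_0(F)$ is stated in \cite{FLSZ}.
Desai, Kaul and Kudarzi \cite{DKK} proved Theorem \ref{old} independently, with $n_0(F)\leq \ell^{O(q)}$.

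\begin{ques}\label{ques}
From which order on does Theorem \ref{old} hold, and what are the extremal graphs before that order?
\end{ques}

We begin with the second part.
Write $Q\nabla H$ for the join of $Q$ and $H$.
A vertex set meeting every edge of $F$ is a \emph{covering}, and $\beta(F)$ is the least size of one.
Following \cite{FLSZ}, we consider the family $\mathcal{A}$ of forests $F[S]$, isolated vertices included, where $S$ is a covering.
For $1\leq k\leq q$, let $e_k={\rm ex}(k,\mathcal{A})$ be the Tur\'an number of this family.
Equivalently, $e_k$ is the largest size of a $k$-vertex graph $Q$ for which $Q\nabla \ell K_1$ is $F$-free.
All constants implied by $O(\cdot)$ and $\Theta(\cdot)$ in this paper are absolute; in particular, they do not depend on $F$.

\begin{thm}\label{structure}
There is an absolute constant $C$ such that the following holds whenever $n\geq C(\ell q+\ell^2/q)$ and $\Gs\in\SPEX(n,F)$.\\
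(i) $\Gs=Q\nabla H$, where the order $k$ of $Q$ satisfies $\beta(F)-1\leq k\leq q$, and $H$ has maximum degree $O(\ell/q+\ell\sqrt{q/n})$.\\
(ii) With $f(j)=j+2e_j/\sqrt{qn}$ and $\zeta=\ell/\sqrt{qn}+\ell q/n$, we have
$$\frac{\spex(n,F)^2}{n}=f(k)+O(\zeta)=\max_{1\leq j\leq q}f(j)+O(\zeta).$$
\end{thm}

So an extremal graph may give up some of its $q$ vertices of large degree in exchange for more edges among the others.
The best rate of exchange is
$$\tau(F)=\max\Big(\{0\}\cup\Big\{\frac{2(e_k-e_q)}{q-k}:1\leq k<q\Big\}\Big)\leq q^2,$$
and it locates the threshold of every tree.

\begin{thm}\label{each}
For every tree $F$ with $q\geq 1$,
$$n_0(F)=\frac{\tau(F)^2}{q}+O\Big(\ell q+\frac{\ell^2}{q}\Big)\qquad\text{and}\qquad n_0(F)\geq\frac{\ell^2}{6q}.$$
\end{thm}

If $\beta(F)=q+1$, then $\tau(F)=0$ and Theorem \ref{structure} gives $k=q$.
These trees show that, for $q\leq\sqrt{\ell}$, the range in Theorem \ref{structure} and the error term in Theorem \ref{each} are optimal up to a constant factor.

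For an example with a large main term, take a path of even order, join the centers of $d\geq1$ new copies of $P_3$ to distinct vertices in one partite set of the path, and attach $d$ leaves to one of those vertices.
Then $\ell=2q+2$ and $\beta(F)=q+1-d$, so $e_{q-d}=\binom{q-d}{2}$.
For $0\leq j<d$, some covering of size $q-j$ induces just $j+1$ independent edges, so $e_{q-j}\leq 2jq$.
Hence $n_0(F)=(1+o(1))q^3/d^2$ when $d=o(\sqrt q)$.

In the worst case the threshold can be found exactly.

\begin{thm}\label{exact}
There is an absolute constant $c>0$ such that, for $2q+2\leq\ell\leq cq^2$,
$$N(\ell,q)=\begin{cases} q^3-2q^2+2q+2 & \text{if } \ell\geq 3q,\\ q^3-4q^2+7q-1 & \text{if } \ell\leq 3q-500.\end{cases}$$
For the remaining $\ell$ in this range, $0\leq N(\ell,q)-(q^3-4q^2+7q-1)\leq 4$.
\end{thm}

This leads to our answer to the first part of Question \ref{ques}.

\begin{thm}\label{all}
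(i) For all sufficiently large $\ell$, we have $N(\ell)=p^3-4p^2+7p-1$, where $p=\lfloor\ell/2\rfloor-1$.\\
(ii) For all $q\geq1$ and $\ell\geq 2q+2$, we have $N(\ell,q)=\Theta(q^3+\ell^2/q)$.
\end{thm}

When $\ell>cq^2$ we obtain only the order of magnitude of $N(\ell,q)$, and we have not optimized the constants $C$, $c$ and $500$.

As in \cite{TT,CDT,FLSZ}, we first locate the vertices of large degree and finish by rewiring the other vertices.
The proof of Theorem \ref{old} in \cite{FLSZ} applies the pigeonhole principle to $q$-element sets of vertices, which requires an order exponential in $q$.
The main new step, Lemma \ref{main}, avoids this.
It transfers a copy of $F$ from an auxiliary join into $\Gs$ without requiring the vertices of large degree to have a common neighborhood.

\section{Proof of Theorem \ref{structure}}

For a vertex $v$ and a vertex set $U$ of a graph, $N(v)$ and $d(v)$ are the neighborhood and the degree of $v$.
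We put $N_U(v)=N(v)\cap U$ and $d_U(v)=|N_U(v)|$, and $e(U)$ counts the edges inside $U$.
The order, size and maximum degree of a graph $H$ are $|H|$, $e(H)$ and $\Delta(H)$.

For $y>\rho(H)$, let $\omega_H(y)=\sum_{i\geq0}W_i(H)y^{-i}$, where $W_i(H)$ is the number of walks of length $i$ in $H$.
Since $W_i(H)\leq 2e(H)\Delta(H)^{i-1}$ for $i\geq 1$, every $y>\Delta(H)$ satisfies
\begin{equation}\label{walks}
|H|+\frac{2e(H)}{y}\leq\omega_H(y)\leq |H|+\frac{2e(H)}{y-\Delta(H)}\leq\frac{|H|\,y}{y-\Delta(H)}.
\end{equation}
The middle inequality is an equality if all non-isolated vertices have the same degree, and the last one is an equality if $H$ is regular.
The first lemma is known (see \cite{Zhang} for this way of using walks), and we include its short proof.

\begin{lem}\label{join}
If $y>\max\{\rho(Q),\rho(H)\}$, then $\rho(Q\nabla H)-y$ has the same sign as $\omega_Q(y)\omega_H(y)-y^2$.
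\end{lem}

\begin{proof}
The join is connected, so $r=\rho(Q\nabla H)$ exceeds $\rho(Q)$ and $\rho(H)$.
Let $s_Q$ and $s_H$ be the sums of its Perron vector over $Q$ and $H$.
On $Q$ this vector equals $s_H(rI-A(Q))^{-1}\mathbf{1}$, so $s_Q=s_H\omega_Q(r)/r$.
Likewise $s_H=s_Q\omega_H(r)/r$.
Hence the strictly decreasing function $\omega_Q(y)\omega_H(y)-y^2$ vanishes at $r$.
\end{proof}

The next two lemmas hold in every $F$-free graph.

\begin{lem}\label{count}
Let $X$ and $U$ be vertex sets of an $F$-free graph $G$, where every vertex of $X$ has degree at least $\ell$.
Then $\sum_{v\in X}d_U(v)\leq q|U|+5q|X|$.
\end{lem}

\begin{proof}
Delete from $F$ the leaves lying in $B$, and let $F_0$ be the resulting tree, with partite sets $A$ and $B_0$.
From $2|B_0|\leq e(F_0)=q+|B_0|$ we get $|B_0|\leq q$.
A copy of $F_0$ with $A$ inside $X$ would extend greedily to a copy of $F$.
Hence $G[X]$ has no subgraph of minimum degree at least $2q$, and the bipartite graph between $X$ and $U\setminus X$ has no subgraph of minimum degree at least $q+1$.
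These two graphs therefore have at most $2q|X|$ and $q(|X|+|U|)$ edges, respectively.
The sum counts each edge of the first at most twice and each edge of the second once.
\end{proof}

\begin{lem}\label{edges}
Let $Z,W,D$ be disjoint vertex sets of an $F$-free graph, with $|Z|\leq q$ and $|W|=2\ell$.
Put $r(w)=q+1-d_Z(w)$ and $r_0=\max_{w\in W}r(w)$. Then
$$e(D)\leq \frac{80\ell}{q}\sum_{w\in D}\max\{r(w),r_0\}.$$
\end{lem}

\begin{proof}
For $i\geq0$, let $D_i=\{w\in D:\max\{r(w),r_0\}>2^{i-1}r_0\}$, so that $D_0=D$.
For every edge inside $D$ there is an $i$ such that the edge lies in $D_i$ and meets $D_i\setminus D_{i+1}$.
Fix $i$, and put $r=2^ir_0$ and $h=5r\ell/q$.
It suffices to show that there are at most $4h|D_i|$ such edges, because $\sum_i2^ir_0|D_i|\leq 4\sum_{w\in D}\max\{r(w),r_0\}$.

Suppose there are more.
At least half of them form a bipartite graph with one side in $D_i\setminus D_{i+1}$, as one sees by choosing that side at random.
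This graph has a subgraph of minimum degree greater than $2h$, with sides $P\subseteq D_i\setminus D_{i+1}$ and $P'$.
Let $Z'$ consist of the vertices of $Z$ adjacent to at least half of $P$ and at least half of $W$.
Each $w\in P\cup W$ has $r(w)\leq r$, so it misses fewer than $r$ vertices of $Z$.
Thus $|Z\setminus Z'|\leq 4r$, and $d_{Z'}(w)\geq q+1-5r$ for all $w\in P\cup W$.

Let $A'$ consist of the $\min\{5r,q+1\}$ vertices of $A$ of smallest degree, and let $B'$ be the set of their neighbors in $F$.
The degrees in $A'$ sum to at most $h$, so $|A'|,|B'|\leq h$.
Starting at a vertex of $A'$, embed $F$ greedily with
$$A'\to P',\qquad B'\to P,\qquad A\setminus A'\to Z',\qquad B\setminus B'\to W.$$
This is possible, since all degrees between $P$ and $P'$ exceed $2h$, each vertex of $P\cup W$ has at least $|A\setminus A'|$ neighbors in $Z'$, and each vertex of $Z'$ has at least $h$ neighbors in $P$ and at least $\ell$ in $W$.
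We have reached a contradiction.
\end{proof}

For the rest of this section, $\eps>0$ is a sufficiently small absolute constant, and the constants in $O(\cdot)$ do not depend on $\eps$.
Assume $n\geq\eps^{-20}(\ell q+\ell^2/q)$, and let $\Gs\in\SPEX(n,F)$ have vertex set $V$ and spectral radius $\rho$. Put
$$t=\sqrt{n/q},\qquad \eta=\frac{q+\ell/q}{t},\qquad \lambda=\frac{\rho^2}{n}.$$
Then $n=qt^2$, and we shall constantly use the inequalities
\begin{equation}\label{small}
q<\ell\leq\eps^{20}t^2,\qquad 2<\frac{\ell}{q}\leq\eps^{10}t,\qquad \eta\leq2\eps^{10}\min\{q,t\},\qquad \frac{\ell}{q}(\eta+1)\leq3\eps^{10}t.
\end{equation}
Comparison with $K_{q,n-q}$ gives $\lambda\geq q-q/t^2$, and so $\rho\geq qt/2\geq2\ell$.
Other joins give the following.

\begin{lem}\label{compare}
If $Q$ has order $k\geq1$ and $Q\nabla\ell K_1$ is $F$-free, then $k+2e(Q)/\rho\leq\lambda+2q/t^2<\lambda+\eps/2$.
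\end{lem}

\begin{proof}
We have $k\leq q$, and $Q\nabla(n-k)K_1$ is also $F$-free, so its spectral radius is at most $\rho$.
By Lemma \ref{join} and \eqref{walks}, $(k+2e(Q)/\rho)(n-k)\leq\lambda n$.
It remains to note that $k(k+2e(Q)/\rho)\leq 2q^2$.
\end{proof}

Let $x$ be a non-negative eigenvector of $\Gs$ for $\rho$.
Write $x(U)=\sum_{v\in U}x_v$ and $\pi_v=d(v)/n$, and scale $x$ so that $x(V)=\rho$.
For all $v\in V$ and $U\subseteq V$, we then have
\begin{equation}\label{eigen}
x_v=\frac{x(N(v))}{\rho}\leq1,\qquad \rho\, x(U)=\sum_{w\in V}x_wd_U(w),\qquad \lambda=\sum_{w\in V}\pi_wx_w.
\end{equation}

\begin{lem}\label{point}
For every $v\in V$, we have $x_v=O(\pi_v+1/t)$.
\end{lem}

\begin{proof}
Let $X$ be the set of neighbors of $v$ of degree at least $\ell$, and let $U=\{w:d_X(w)>q\}$.
By \eqref{eigen} and Lemma \ref{count},
$$\rho\, x(X)\leq q\rho+\sum_{w\in U}(d_X(w)-q)\leq q\rho+5q\,d(v).$$
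Let $\mu$ be the largest entry of $x$ at a vertex of degree less than $\ell$, or $0$ if there is no such vertex. Then
$$\rho x_v\leq q+(5q/\rho+\mu)d(v).$$
At a vertex attaining $\mu$, this gives $(\rho-\ell)\mu\leq q+5q\ell/\rho$, so $\mu=O(1/t)$.
Substituting this bound back proves the lemma.
\end{proof}

Set $L=\{v:\pi_v>1/t\}$, $R=V\setminus L$ and $Z=\{v:\pi_v\geq1/2\}$.
Vertices of $L$ have degree greater than $qt\geq\ell$.
By Lemma \ref{point}, $x_v=O(\pi_v)$ on $L$ and $x_v=O(1/t)$ on $R$.

\begin{lem}\label{rough}
(i) Each of $\lambda$, $|Z|$ and $x(Z)$ equals $q+O(\eta)$.\\
(ii) $\sum_{v\in L}\pi_v(1-\pi_v)=O(\eta)$, and $x_v=\pi_v+O(\eta/q)$ for every $v\in V$.\\
(iii) $\sum_{v\in R}\pi_vx_v\leq q^2/\rho+O(\eps)$.
\end{lem}

\begin{proof}
Let $Z^*$ be a set of $q$ vertices of largest degree.
Put $J=\sum_{v\in Z^*}(1-\pi_v)$ and $e^*=e(V\setminus Z^*)$.
The numbers $r(w)=q+1-d_{Z^*}(w)$ sum to at most $(J+1)n$ over $V\setminus Z^*$.
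By Markov's inequality, there is a set $W$ of $2\ell$ vertices outside $Z^*$, each with $r(w)\leq8(J+1)$ and with at most $16e^*/n$ neighbors outside $Z^*$.
At most $e^*/2$ edges inside $V\setminus Z^*$ meet $W$.
So Lemma \ref{edges}, applied to $Z^*$, $W$ and the remaining vertices, yields
\begin{equation}\label{estar}
e^*=O\big((\ell/q)(J+1)n\big).
\end{equation}
Put $E=\sum_{v\in R}\pi_vx_v$ and $\eta'=\eta+\eps J$.
As $e(\Gs)\leq qn+e^*$, we obtain $E=O(e(\Gs)/(nt))=O(\eta')$.

Lemma \ref{count} gives $qt|L|\leq\sum_{v\in L}d(v)\leq qn+5q|L|$.
Hence $|L|\leq2qt$ and $\sum_{v\in L}\pi_v\leq q+10\eta$.
For every $U\subseteq V$, the same lemma and \eqref{eigen} give
$$\rho\, x(U)\leq\sum_{v\in L}d_U(v)+nE\leq q|U|+O(\eta'n),$$
and so $x(U)/\rho\leq|U|/n+O(\eta'/q)$.
Applying this to $N(v)$ and to its complement shows that $x_v=\pi_v+O(\eta'/q)$.
Therefore
$$q-\eta\leq\lambda=\sum_{v\in L}\pi_v^2+O(\eta')\qquad\text{and}\qquad\sum_{v\in L}\pi_v^2\leq\sum_{v\in L}\pi_v\leq q+10\eta.$$
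Thus $\lambda$ and both sums equal $q+O(\eta')$, and $\sum_{v\in L}\pi_v(1-\pi_v)=O(\eta')$.
In particular, $\sum_{v\in Z}(1-\pi_v)$ and $\sum_{v\in L\setminus Z}\pi_v$ are $O(\eta')$, whence $\sum_{v\in Z}\pi_v$, $|Z|$ and $x(Z)$ equal $q+O(\eta')$.

If $Z^*\subseteq Z$, then $J\leq\sum_{v\in Z}(1-\pi_v)$.
Otherwise $Z\subseteq Z^*$ and $J\leq q-\sum_{v\in Z}\pi_v$.
In both cases $J=O(\eta+\eps J)$, so $J$ and $\eta'$ are $O(\eta)$.
This proves (i) and (ii).

By \eqref{small} and \eqref{estar}, we now have $e^*=O(\eps nt)$.
The vertices of $R\cap Z^*$ contribute $O(q/t^2)$ to $E$.
The other vertices of $R$ contribute at most $q\,x(R)/n+O(e^*/(nt))$.
Since $q\,x(R)/n\leq q\lambda/\rho=q^2/\rho+O(\eta/t)$, (iii) follows.
\end{proof}

In particular, $\rho\leq2qt$ and $q/2\leq|Z|\leq 2q$.
The error $\eta$ may be large, and our next aim is to replace it by a small constant.
Put $\dd(w)=|Z\setminus N(w)|$ and
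$$a=\sum_{v\in Z}(1-\pi_v)=\frac1n\sum_{w\in V}\dd(w),\qquad \gamma=\frac{a+1}{\eps^3t},\qquad \kappa=\lambda-\frac{2e(Z)}{\rho},$$
$$M=\{v:\pi_v\geq\gamma\},\qquad \sigma=\sum_{v\in M}\pi_v(1-\pi_v).$$
By Lemma \ref{rough} and \eqref{small}, we have $\kappa=q+O(\eta)$ and $1/t<\gamma=O(\eps^7)$.
Hence $Z\subseteq M\subseteq L$, $a\leq2\sigma$ and $\gamma\eta=O(\eps(1+\sigma))$.
Also $\sum_{v\in L\setminus M}\pi_vx_v=O(\gamma\sum_{v\in L\setminus Z}\pi_v)=O(\gamma\eta)$.
So \eqref{eigen} and Lemma \ref{rough} (iii) give
\begin{equation}\label{lambda}
\lambda\leq\sum_{v\in M}\pi_vx_v+\frac{q^2}{\rho}+O(\eps(1+\sigma)).
\end{equation}

\begin{lem}\label{main}
We have $\sigma=O(\eps)$.
\end{lem}

\begin{proof}
If $\ell\geq q^2$, then $\eta\leq 2\ell/(qt)\leq2\eps^{10}$ and Lemma \ref{rough} (ii) suffices.
So assume $\ell<q^2$, which gives $\eta\leq2q/t$.
By Lemma \ref{rough} (ii), we then have $|L|\leq|Z|+O(\eta t)=O(q)$, and $x_v\geq\pi_v/2$ for $v\in M$.
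Consequently
\begin{equation}\label{slack}
\sum_{v\in M}\pi_vx_v\leq x(M)-\sigma/2.
\end{equation}

Put $\Phi=\sum_{w\in R}\max\{d_M(w)-\kappa,0\}$.
Splitting the second sum in \eqref{eigen} over $Z$, $L\setminus Z$ and $R$, we get
$$\rho\, x(M)\leq2e(Z)+|Z||M\setminus Z|+x(L\setminus Z)|L|+\kappa\, x(R)+O(\Phi/t).$$
Here $|M\setminus Z|\leq2\sigma/\gamma\leq2\eps^3t\sigma$, $x(L\setminus Z)=O(\eta)$ and $x(R)\leq\rho-x(Z)=\rho-q+O(\eta)$.
Division by $\rho$ gives $x(M)\leq\lambda-q^2/\rho+O(\eps(1+\sigma)+\Phi/n)$.
Together with \eqref{lambda} and \eqref{slack}, this yields
\begin{equation}\label{sigma}
\sigma=O\big(\eps(1+\sigma)+\Phi/n\big).
\end{equation}

To bound $\Phi$, start with $M'=M$ and $R'=R$.
As long as $|R'|\geq\gamma n$, perform one of the following deletions if one is available:
\begin{itemize}
\item delete from $M'$ a vertex $v$ with $d_{R'}(v)<2\eps\gamma n$;
\item delete from $R'$ a vertex $w$ with $d_{M'}(w)<\kappa+\eps(1+\dd(w))$.
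\end{itemize}
Every vertex $v$ deleted from $M'$ satisfies $1-\pi_v\geq\gamma/2$, and hence $\pi_v(1-\pi_v)\geq\gamma/4$.
So the final set $M'$ satisfies
\begin{equation}\label{deleted}
|Z\setminus M'|\leq2a/\gamma\qquad\text{and}\qquad|M\setminus M'|\leq4\sigma/\gamma.
\end{equation}

\begin{claim}\label{core}
The process ends with $|R'|<\gamma n$.
\end{claim}

\begin{proof}
Suppose that $|R'|\geq\gamma n$ and no deletion is available.
Put $p=\lceil\eps^2t\rceil$.
We have $p|L|+\ell=O(\eps^2qt)$, while $\eps\gamma n\geq qt/\eps^2$.
On $R'$ the function $d_{M'}$ takes values in $\{1,\dots,|L|\}$.
So there is a least value $k$ that it takes at least $p$ times.
Let $W$ be a set of $p$ vertices of $R'$ with this value, and put $R''=\{w\in R'\setminus W:d_{M'}(w)\geq k\}$.
As $|R'\setminus R''|\leq p|L|$, we have
\begin{equation}\label{many}
d_{R''}(v)>\eps\gamma n+\ell\qquad\text{for all }v\in M'.
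\end{equation}
Moreover, $k-\kappa\geq\eps(1+\dd(w))\geq\eps$ for all $w\in W$.

Let $Z_0$ consist of the vertices of $Z\cap M'$ adjacent to all of $W$; thus $|Z_0|\leq k$.
Partition $Z_0$ into $Z_1$ and $Z_2$ with $|Z_2|=\min\{p,|Z_0|\}$.
Since $2a/\gamma\leq p$, \eqref{deleted} gives
$$|Z\setminus Z_1|\leq2p+\sum_{w\in W}\dd(w)\leq\frac{2p(k-\kappa)}{\eps}=O\big(\eps t(k-\kappa)\big).$$
Add isolated vertices to $\Gs[Z_1]$ to obtain a graph $Q$ of order $k$. Then
$$k+\frac{2e(Q)}{\rho}\geq\lambda+(k-\kappa)-\frac{2|Z||Z\setminus Z_1|}{\rho}\geq\lambda+\frac{k-\kappa}{2}\geq\lambda+\frac{\eps}{2}.$$
By Lemma \ref{compare}, $F$ embeds in $Q\nabla\ell K_1$.
We turn this embedding into an embedding in $\Gs$.

Let $S$ be the set of vertices of $F$ placed in $Q$.
It is a covering with $|S|\leq k$.
Call a vertex \emph{pinned} if it is placed in $Z_1$, and write $\varphi(z)$ for the position of a pinned vertex $z$.
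The ends of every edge of $F[S]$ are pinned at adjacent vertices of $\Gs$.

Root $F$ at a vertex of $S$, and inspect the vertices $u\notin S$ in order of decreasing depth.
Call $u$ \emph{heavy} if the sum of $1-\pi_{\varphi(z)}$ over its pinned children $z$ exceeds $\eps\gamma$.
If $u$ is heavy and its parent is not yet pinned, pin the parent at a new vertex of $Z_2$.
Distinct vertices have disjoint sets of children, so the number of heavy vertices never exceeds $a/(\eps\gamma)<p$.
Hence $Z_2$ has enough room.
(If $|Z_2|<p$, then $Z_1$ is empty and no vertex is pinned or heavy.)
Keep all pinned vertices at their positions, and map the heavy vertices injectively into $W$.
This respects all edges among these vertices, because $W$ is completely joined to $Z_0$.

Embed the remaining vertices in order of increasing depth, those of $S$ into $M'$ and the others into $R''$.
An unpinned vertex of $S$ has no neighbor in $S$ and no heavy child.
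So it only needs an unused vertex of $M'$ adjacent to the image of its parent.
One exists, since that image lies in $W\cup R''$ and has at least $k\geq|S|$ neighbors in $M'$; for the root we use $|M'|\geq k$.
A vertex $u\notin S$ which is not heavy needs a common neighbor of the images of its parent and its pinned children.
At most $\eps\gamma n$ vertices miss the image of some pinned child, so \eqref{many} leaves an unused choice in $R''$.
Thus $F\subseteq\Gs$, a contradiction.
\end{proof}

A deleted vertex $w\in R$ contributes to $\Phi$ at most $\eps(1+\dd(w))$ plus the number of its neighbors in $M$ deleted before it.
By \eqref{deleted}, these contributions total at most
$$\eps(1+a)n+\frac{4\sigma}{\gamma}\cdot2\eps\gamma n=O(\eps(1+\sigma)n).$$
By Claim \ref{core} and Lemma \ref{count}, applied to $M$ and $\{w\in R':d_M(w)>\kappa\}$, the other vertices contribute at most
$$|q-\kappa|\gamma n+5q|M|=O(\gamma\eta n+q^2)=O(\eps(1+\sigma)n).$$
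Now \eqref{sigma} reads $\sigma=O(\eps(1+\sigma))$, and the lemma follows.
\end{proof}

From now on, $k=|Z|$ and $U$ is the set of common neighbors of $Z$.
As $a\leq2\sigma=O(\eps)$, we have $|U|\geq(1-a)n\geq n/2$.
Since $\Gs$ contains no $K_{q+1,\ell}$, it follows that $k\leq q$.

\begin{lem}\label{upgrade}
We have $k\geq\beta(F)-1$, and $d_U(v)=O(\ell/q+\ell/t)$ for every $v\notin Z$.
\end{lem}

\begin{proof}
By \eqref{eigen}, $\rho\, x(Z)\leq2e(Z)+k(\rho-x(Z))$.
With Lemma \ref{rough} (i), this gives $x(Z)\leq k+2e(Z)/\rho-q^2/\rho+O(\eps)$.
Since $\sum_{v\in M}\pi_vx_v\leq x(Z)+2\sigma$, we deduce from \eqref{lambda} and Lemma \ref{main} that
$$\lambda\leq k+2e(Z)/\rho+O(\eps).$$

Put $p=\min\{k,\lfloor t/8\rfloor\}$.
Form $Q'$ from $\Gs[Z]$ by deleting all edges at $p$ of its vertices and adding a new isolated vertex. Then
$$k+1+\frac{2e(Q')}{\rho}\geq\lambda+1-O(\eps)-\frac{2pq}{\rho}\geq\lambda+\frac14.$$
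By Lemma \ref{compare}, $F$ embeds in $Q'\nabla\ell K_1$, and so $\beta(F)\leq k+1$.

The $p+1$ isolated vertices just created are interchangeable.
All of them are used, since otherwise $F\subseteq \Gs[Z]\nabla\ell K_1\subseteq\Gs$.
They carry an independent set of $F$.
So we may assume that the new vertex carries a vertex $z$ of degree at most $\ell/(p+1)$ in $F$.
If some $v\notin Z$ had $d_U(v)\geq\ell/(p+1)$, we could place $z$ at $v$, its neighbors in $N_U(v)$, and the other vertices outside $Q'$ in $U\setminus\{v\}$.
This would give a copy of $F$ in $\Gs$.
Hence $d_U(v)<\ell/(p+1)=O(\ell/q+\ell/t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{structure}}]
(i) By Lemma \ref{upgrade}, it suffices to show that $D=V\setminus(Z\cup U)$ is empty.
Suppose not, and put $m=\sum_{w\in D}\dd(w)\geq|D|$.
Let $\mathcal{E}$ be the set of edges of $\Gs-Z$ meeting $D$.
Apply Lemma \ref{edges} with $W\subseteq U$.
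Here $r_0=q+1-k=O(\eta+1)$ and $r(w)=r_0+\dd(w)\leq2r_0\dd(w)$ on $D$, so $e(D)=O(\eps^{10}tm)$ by \eqref{small}.
With Lemma \ref{upgrade}, we get $|\mathcal{E}|=O(\eps^{10}tm)$.

We next estimate $\sum_{uv\in\mathcal{E}}x_ux_v$.
Outside $M$ we have $x_v=O(\gamma)=O(1/(\eps^3t))$, so the edges avoiding $M$ contribute $O(\eps^4m/t)$.
A vertex $v\in M\setminus Z$ has degree at least $qt/\eps^3$, but only $q+O(\eps^{10}t)$ neighbors outside $D$.
Hence $\pi_v\leq2m/n$.
So the edges meeting $M\setminus Z$ contribute at most
$$\rho\sum_{v\in M\setminus Z}x_v^2=O\Big(\frac{\rho m}{n}\sum_{v\in M\setminus Z}\pi_v\Big)=O\Big(\frac{\sigma m}{t}\Big).$$
Altogether, $\sum_{uv\in\mathcal{E}}x_ux_v=O(\eps m/t)$.

Let $G'$ arise from $\Gs$ by deleting $\mathcal{E}$ and joining $D$ completely to $Z$.
It is $F$-free, because in a copy of $F$ the vertices of $D$ could be replaced by unused vertices of $U$.
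Let $x'$ equal $x(Z)/\rho$ on $D$ and agree with $x$ elsewhere.
Using $x^{\rm T}(A(\Gs)-\rho I)x=0$ and $2x_wx(N_Z(w))-\rho x_w^2\leq x(N_Z(w))^2/\rho$, we obtain
$$x'^{\rm T}(A(G')-\rho I)x'\geq\sum_{w\in D}\frac{x(Z)^2-x(N_Z(w))^2}{\rho}-2\sum_{uv\in\mathcal{E}}x_ux_v.$$
By Lemma \ref{rough}, $x(Z)\geq q/2$ and $x_v\geq1/3$ on $Z$.
So the first sum is at least $qm/(6\rho)\geq m/(12t)$, and the right side is positive.
Thus $\rho(G')>\rho$, a contradiction.
Therefore $\Gs=Q\nabla H$ with $Q=\Gs[Z]$ and $H=\Gs[U]$.

(ii) Note that $\zeta=\ell/(qt)+\ell/t^2$ and $e(Q)\leq e_k$.
By Lemma \ref{join}, \eqref{walks} and (i),
$$\lambda=\frac{\omega_Q(\rho)\omega_H(\rho)}{n}\leq\Big(k+\frac{2e_k}{\rho-q}\Big)\frac{\rho}{\rho-\Delta(H)}\leq k+\frac{2e_k}{\rho}+O(\zeta).$$
By Lemma \ref{compare}, $\lambda\geq j+2e_j/\rho-O(\zeta)$ for $1\leq j\leq q$.
Finally, $\rho=\sqrt{qn}\,(1+O(\eta/q))$, so replacing $\rho$ by $\sqrt{qn}$ changes $2e_j/\rho$ by $O(\eta/t)=O(\zeta)$.
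\end{proof}

\section{Proofs of Theorems \ref{each}--\ref{all}}

Two more lemmas are needed for the exact result.
The first is a packing theorem of Sauer and Spencer.

\begin{lem}\label{pack}\emph{(\cite{SS})}
If two graphs of order $p$ have at most $p-2$ edges each, then either one is isomorphic to a subgraph of the complement of the other.
\end{lem}

\begin{lem}\label{cut}
Let $\ell<3q$ and $\beta(F)\leq q$.
There is a set $S$ of at most $q-1$ vertices with $\Delta(F-S)\leq1$ and $e(F-S)\leq q$.
If $\ell\leq3q-500$, then $S$ can be chosen with $e(F-S)\leq q/6$.
\end{lem}

\begin{proof}
For $p\geq1$, every forest $T$ has a set of at most $|T|/p$ vertices whose deletion leaves only components of order less than $p$.
To find one, root the components, and repeatedly select a lowest vertex whose subtree has at least $p$ vertices and discard that subtree.
Call such a set a \emph{$p$-cut}.
A $3$-cut of $F$, enlarged to exactly $q-1$ vertices, leaves at most $2q$ vertices and proves the first assertion.

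For the second, take a $(q/3)$-cut $S_0$ of $F$, so that $|S_0|\leq8$.
Group the components of $F-S_0$ into as few forests $T_1,\dots,T_r$ of order at most $q/3$ as possible.
Any two of them have more than $q/3$ vertices together, so $r\leq17$.
Let $S_j$ be the union of $S_0$, a $3$-cut of $T_j$, and minimum coverings of the other $T_i$.
Then $\Delta(F-S_j)\leq1$ and $e(F-S_j)\leq q/6$.
Since $\sum_i\beta(T_i)\leq q$, the average of $|S_j|$ is at most
$$8+\frac{(r-1)q+\ell/3}{r}\leq q+8-\frac{500}{51}<q.$$
So one of the sets $S_j$ is as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{each}}]
Write $\tau=\tau(F)$.
Enlarge $C$ if necessary, so that the terms $O(\zeta)$ below are at most $1/2$, and let $n\geq C(\ell q+\ell^2/q)$.
Take $\Gs=Q\nabla H$ and $k$ as in Theorem \ref{structure}.
The vertices of $H$ have degree less than $n-q$ in $\Gs$.
So $\Gs$ contains $K_{q,n-q}$ if and only if $k=q$.
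Note also that $n\zeta\leq3\ell q$ when $n\leq4q^3$.

If $k<q$, then $f(k)\geq f(q)-O(\zeta)$ gives $\tau\geq\sqrt{qn}\,(1-O(\zeta))$.
As $\tau\leq q^2$, we get $n\leq4q^3$, and squaring yields $n\leq\tau^2/q+O(\ell q)$.

If $k=q$, then $f(q)\geq f(j)-O(\zeta)$ for all $j<q$, so $\tau\leq\sqrt{qn}\,(1+O(\zeta))$.
This yields $n\geq\tau^2/q-O(\ell q)$ when $n\leq q^3$, and the same bound is trivial when $n>q^3$.
These two implications prove the formula for $n_0(F)$.

For the lower bound, let $n=n_0(F)\geq\ell$.
An extremal graph has the form $Q\nabla H$ with $|Q|=q$.
Let $u\in A$ have the least degree $\delta$ in $A$, so that $\delta\leq(\ell-1)/2$.
As in \cite{FLSZ}, we have $\Delta(H)\leq\delta-1$; otherwise $A\setminus\{u\}$ could be placed in $Q$ and the rest of $F$ in $H$.
Since $K_{\ell-1}$ is $F$-free, $\rho(Q\nabla H)\geq\ell-2$.
Lemma \ref{join} and \eqref{walks} with $y=\ell-2$ now give
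$$q(n-q)\geq(\ell-q-1)(\ell-\delta-1)\geq\frac{\ell(\ell-1)}{4}\geq\frac{\ell^2}{6}.\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{exact}}]
Take $c$ sufficiently small; then $q\geq2/c$ is large.
As in \cite{FLSZ}, $S_{n,k}^p$ denotes the join of $K_k$ with the graph of order $n-k$ consisting of $p$ independent edges and isolated vertices.
Put
$$m=n-q,\qquad y=\sqrt{qm}=\rho(K_{q,n-q}),\qquad i=m-q(q-2)^2-2(q-1).$$
Thus $n=q^3-4q^2+7q-2+i$.
We only consider orders with $i\geq0$, for which $y\geq(q-1)^2$.

\begin{claim}\label{signs}
(a) The number $(q-1)(m+1)-(y-q+2)(y-1)$ is positive if $m\leq q(q-1)^2+1$, and negative otherwise.\\
(b) For $0\leq\xi\leq q$, the number $(q-1)(m+1+\xi)-y(y-q+2)$ has the same sign as
$$2(q-1)\xi-\frac{(q-1)^2(1+\xi)^2}{m}-i.$$
\end{claim}

\begin{proof}
The number in (a) equals $(q-1)y-(m-1)$.
It has the sign of $q(q-1)^2m-(m-1)^2=m\big(q(q-1)^2+2-m\big)-1$.
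With $h=(q-1)(1+\xi)<m$, the number in (b) equals $(q-2)y-(m-h)$.
It has the sign of $q(q-2)^2m-(m-h)^2=m\big(2(q-1)\xi-h^2/m-i\big)$.
\end{proof}

\noindent{\bf Lower bounds.}
Both trees below have a vertex $b\in B$ with exactly three neighbors $a_1,a_2,a_3$, of which $a_1$ and $a_2$ are leaves.
For such a tree, adding any edge to $K_{q,n-q}$ creates a copy of $F$, as observed in \cite{BDT}.
Indeed, for an edge in the large side, place $A\setminus\{a_1\}$ in the small side.
For an edge in the small side, place $(A\setminus\{a_1,a_2\})\cup\{b\}$ there.
So $n_0(F)>n$ as soon as some $F$-free graph of order $n$ has spectral radius greater than $y$.

Suppose first that $\ell\geq3q$.
Take $q-1$ disjoint copies of $P_3$ with centers $a_3,\dots,a_{q+1}$.
For $3\leq j\leq q$, join $a_{j+1}$ to an end of the copy centered at $a_j$.
Add a path $a_1ba_2$, the edge $ba_3$, and $\ell-3q$ leaves at $a_3$.
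The resulting tree $F$ has $A=\{a_1,\dots,a_{q+1}\}$ and contains $q$ disjoint copies of $P_3$.
Let $m=q(q-1)^2+1$, which is odd.
Every $P_3$ in $S_{n,q-1}^{(m+1)/2}$ meets the clique $K_{q-1}$, so this graph is $F$-free.
Its spectral radius exceeds $y$, by Lemma \ref{join} and Claim \ref{signs} (a).
Hence $N(\ell,q)\geq m+q+1=q^3-2q^2+2q+2$.

Suppose next that $\ell<3q$.
Take a path of order $2q-1$ with second vertex $a_3$.
Add a path $a_1ba_2$, the edge $ba_3$, and $\ell-2q-2$ leaves at $a_3$.
This tree $F$ has $|A|=q+1$.
It contains $P_3\cup P_{2q-1}$, so it still has $q$ independent edges after any one edge is deleted.
Therefore $S_{n,q-1}^1$ is $F$-free.
For $i=0$ and $\xi=2/(y-1)$, the expression in Claim \ref{signs} (b) is $3/q+O(1/q^2)>0$.
By Lemma \ref{join}, $\rho(S_{n,q-1}^1)>y$.
Hence $N(\ell,q)\geq q^3-4q^2+7q-1$.

\medskip
\noindent{\bf Upper bounds.}
Let $F$ be any tree with the given $\ell$ and $q$.
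Suppose that $i\geq1$ and that some $\Gs\in\SPEX(n,F)$ does not contain $K_{q,n-q}$.
Since $n\geq q^3/2$, Theorem \ref{structure} applies with $\zeta=O(c)$.
Thus $\Gs=Q\nabla H$ with $k=|Q|<q$ and $\Delta(H)=O(\ell/q)$, and
$$q-k\leq\frac{2e_k}{\sqrt{qn}}+O(c)\leq\sqrt2+O(c)<2.$$
So $k=q-1$, $|H|=m+1$ and $\beta(F)\leq q$.
As $\rho(\Gs)\geq y$, Lemma \ref{join} gives
\begin{equation}\label{product}
\omega_Q(y)\omega_H(y)\geq y^2.
\end{equation}

The set $A$ contains two leaves $a_1,a_2$.
Otherwise, root $F$ at a vertex of $A$, choosing the leaf if there is one.
Every vertex of $A$ then has a child, which gives $q+1$ independent edges and contradicts $\beta(F)\leq q$.

Deleting the $q-1$ independent vertices of $A\setminus\{a_1,a_2\}$ from $F$ leaves exactly two edges.
Hence $H$ is $P_3$-free or $2K_2$-free.
In the first case $\Delta(H)\leq1$.
In the second, the edges of $H$ form a star or a triangle, so $e(H)=O(\ell/q)$.
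In both cases \eqref{walks} gives
\begin{equation}\label{two}
\omega_Q(y)\leq\frac{(q-1)y}{y-q+2}\qquad\text{and}\qquad\omega_H(y)\leq\frac{(m+1)y}{y-1}.
\end{equation}

\noindent{\bf Case 1.} $\ell\geq3q$.

By \eqref{product}, \eqref{two} and Claim \ref{signs} (a), we have $m\leq q(q-1)^2+1$.
Therefore $N(\ell,q)\leq q^3-2q^2+2q+2$.

\medskip
\noindent{\bf Case 2.} $\ell<3q$.

We first show that $Q$ contains every forest on $q-1$ vertices. We have
\begin{equation}\label{dense}
\omega_Q(y)>\frac{(q-1)y}{y-q+3}.
\end{equation}
Otherwise \eqref{product} and \eqref{two} would give $(q-1)(m+1)\geq(y-q+3)(y-1)\geq y(y-q+2)$, contrary to Claim \ref{signs} (b) with $\xi=0$.
By \eqref{walks} and \eqref{dense}, $Q$ has a vertex $v$ of degree $q-2$.
Also, the complement of $Q$ has at most $q-4$ edges.
If it had more, a termwise comparison with $\omega_{K_{q-1}}(y)$ would give
$$\omega_Q(y)\leq\frac{(q-1)y}{y-q+2}-\frac{2(q-3)}{y}\leq\frac{(q-1)y}{y-q+3}.$$
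Now let $T$ be a forest on $q-1$ vertices, and let $z$ be a vertex of maximum degree in $T$.
Then $e(T-z)\leq q-4$.
By Lemma \ref{pack}, $T-z\subseteq Q-v$, and so $T\subseteq Q$.

If $\Delta(H)\leq1$, it follows that $e(H)<e(F-S)$ for the set $S$ of Lemma \ref{cut}, since otherwise $F[S]\subseteq Q$ and $F-S\subseteq H$.
If $\Delta(H)\geq2$, then $e(H)=O(1)$.
In either case $e(H)\leq q$, and $e(H)\leq q/6$ when $\ell\leq3q-500$.

Put $\xi=2e(H)/(y-\Delta(H))$, so that $\omega_H(y)\leq m+1+\xi$.
Recall that $y\geq(q-1)^2$ and $\Delta(H)=O(1)$.
By \eqref{product}, \eqref{two} and Claim \ref{signs} (b),
$$i<2(q-1)\xi\leq\frac{5e(H)}{q}.$$
Thus $i\leq4$, which gives $N(\ell,q)\leq q^3-4q^2+7q+3$.
When $\ell\leq3q-500$ we get $i<1$, a contradiction, and so $N(\ell,q)\leq q^3-4q^2+7q-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{all}}]
We start with (ii).
The upper bound follows from Theorem \ref{each}, since $\tau(F)\leq q^2$ and $2\ell q\leq q^3+\ell^2/q$.
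The same theorem gives $N(\ell,q)\geq\ell^2/(6q)$, which is at least $c^2q^3/6$ when $\ell>cq^2$.
When $\ell\leq cq^2$, Theorem \ref{exact} gives $N(\ell,q)\geq q^3/2$.

For (i), the possible values of $q$ are $1,\dots,p$.
For large $\ell$, Theorem \ref{exact} gives $N(\ell,p)=p^3-4p^2+7p-1$.
If $q\leq p-1$ and $\ell\leq cq^2$, it gives
$$N(\ell,q)\leq q^3-2q^2+2q+2\leq p^3-5p^2+9p-3<N(\ell,p).$$
If $\ell>cq^2$, then (ii) gives $N(\ell,q)=O(\ell^2)$, which is also less than $N(\ell,p)$.
\end{proof}

\end{document}
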